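\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\KH}{\mathcal{K}(H)}
\newcommand{\TC}{\mathcal{T}(H)}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lim}{Lim}

\title[$C^{\ast}$-algebras and stability of the w$^{\ast}$fpp]
{Arbitrary $C^{\ast}$-algebras and sharp stability of the weak$^{\ast}$ fixed point property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The dual of a $C^{\ast}$-algebra $A$, separable or not, has the weak$^{\ast}$ fixed point property exactly when $A$ is a $c_0$-sum of algebras of compact operators. We prove that the property is then shared by the dual of every Banach space whose Banach--Mazur distance from $A$ is less than $2$. The constant $2$ is optimal for each infinite dimensional algebra of this kind. These algebras are also characterised by the asymptotic centre property of their duals. In particular the trace class has that property, contrary to an expectation of Fendler and Leinert.
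\end{abstract}

\maketitle

\section{Introduction}

Two classical results describe how firmly $\ell^1=c_0^{\ast}$ holds on to its weak$^{\ast}$ fixed point property. By a theorem of Soardi~\cite{Soa} the property survives every change of the dual norm by a factor less than $2$, and by an example of Lim~\cite{Lim} it can be lost at the factor $2$. The corresponding constants for other preduals of $\ell^1$ were found in~\cite{CMPP}. In this note we determine the constant when $c_0$ is replaced by an arbitrary $C^{\ast}$-algebra.

A self-map of a subset of a Banach space is \emph{non-expansive} if it does not increase distances. A dual space $Y^{\ast}$ has the \emph{weak$^{\ast}$ fixed point property} if each non-expansive self-map of a non-empty $\sigma(Y^{\ast},Y)$-compact convex set fixes a point. If one asks instead for a common fixed point of each separately continuous non-expansive action of a left reversible semitopological semigroup on such a set, one obtains the property \emph{for left reversible semigroups}, see~\cite{FLL}. The Banach--Mazur distance $d(X,Y)$ is the infimum of $\norm{J}\norm{J^{-1}}$ over all isomorphisms $J:Y\to X$. We call a $C^{\ast}$-algebra \emph{compact} (the older term is \emph{dual}) if it is isomorphic to a $c_0$-sum of algebras $\mathcal{K}(H_i)$ of all compact operators on Hilbert spaces $H_i$.

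Fendler and Leinert~\cite{FL} proved that, for a separable $C^{\ast}$-algebra $A$, both fixed point properties of $A^{\ast}$ are equivalent to the discreteness of the spectrum $\widehat{A}$, and thus to the compactness of $A$. They also observed that the algebra constructed by Akemann and Weaver~\cite{AW} from the diamond axiom has discrete spectrum, although its dual fails these properties. The positive results for the trace class go back to Lennard~\cite{Len}, see also Besbes~\cite{Bes}, and for semigroups to Randrianantoanina~\cite{Ran}. Gothwal and Rao~\cite{GR} have characterised compact $C^{\ast}$-algebras, without separability, by a condition of Kadec--Klee type.

We shall show that compactness of $A$ is equivalent to the weak$^{\ast}$ fixed point property of $A^{\ast}$ with no restriction on $A$. Our main point is that it implies the weak$^{\ast}$ fixed point property of $Y^{\ast}$ whenever $d(A,Y)<2$, and that this bound is sharp. The approach of~\cite{Len,Bes} through normal structure cannot give this, because the trace class can lose weak$^{\ast}$ normal structure already at distance $\sqrt2$ (Remark~\ref{rem:normal}).

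The proof uses an idea from the recent OpenAI preprint~\cite{OAI} on the fixed point property of reflexive spaces. One composes resolvents and averages along a tree, replaces the leaves one after another by a common approximate fixed point, and studies the telescoping differences at the root. That preprint, and the subsequent work of Barroso~\cite{Bar}, concern weakly compact sets. So does an extension to spaces with the Radon--Nikodym property quoted in~\cite{Bar}, whose weak$^{\ast}$ analogue is false by Lim's example. The argument of~\cite{OAI} rests on the Goebel--Karlovitz lemma and on an ``anchor'' point. Both are obtained from the weak closedness of norm closed convex sets, which has no weak$^{\ast}$ counterpart. We replace them by Lemma~\ref{lem:scale}, a midpoint argument and an estimate for averages. It is this estimate that produces the number $2$.

Section~\ref{sec:kk} provides two inequalities for the trace class. In Section~\ref{sec:wfpp} we prove a fixed point theorem for general dual spaces and deduce the main result, Theorem~\ref{thm:main}. Section~\ref{sec:ac} adds the asymptotic centre property and the fixed point property for semigroups to the list of equivalent conditions.

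\section{Uniform Weak$^{\ast}$ Kadec--Klee and Averaging Properties}\label{sec:kk}

Limits of bounded families are taken along ultrafilters. In a dual space they are weak$^{\ast}$ limits, unless stated otherwise. An equivalent norm on a dual space is a \emph{dual norm} if it is weak$^{\ast}$ lower semicontinuous, that is, if it comes from an equivalent norm on the predual.

We fix a free ultrafilter $\mathcal{U}$ on $\NN$ and use it for all limits of sequences. For a bounded function $g$ of an ordered list $s=(n_1,\dots,n_k)$ of variables in $\NN$ put
\[
\Lim g=\Lim_s g(s)=\lim_{n_1\to\mathcal U}\cdots\lim_{n_k\to\mathcal U}g(n_1,\dots,n_k).
\]
Thus the limit in the last variable is taken first. This is the limit along an ultrafilter on $\NN^k$, and variables on which $g$ does not depend may be omitted. A \emph{sublist} inherits the order of the list, but its entries need not be consecutive.

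\begin{definition}\label{def:props}
Let $E$ be a dual Banach space with dual norm $\norm{\cdot}$.
\begin{itemize}
\item[(i)] The norm is \emph{uniformly weak$^{\ast}$ Kadec--Klee} (UKK$^{\ast}$) if for each $\epsilon>0$ there is $0<\delta<1$ such that $\norm{x_\alpha}\le1$, $x=\lim x_\alpha$ and $\lim\norm{x_\alpha-x}\ge\epsilon$ imply $\norm{x}\le1-\delta$.
\item[(ii)] The norm has the \emph{averaging property} if there are $N\in\NN$ and $0<u<1$ for which the following holds. Let $k\in\NN$, $\rho>0$, and let $g:\NN^k\to E$ be bounded with
\[
\Lim_t\norm{g(s)-g(t)}\le\rho\qquad\text{for all }s\in\NN^k.
\]
If $s^1,\dots,s^N$ are pairwise disjoint sublists of length $k$ of a list $\mathbf n$ of variables, then
\begin{equation}\label{eq:av}
\Lim_{\mathbf n}\Bigl\lVert\frac1N\sum_{i=1}^N g(s^i)-\Lim g\Bigr\rVert\le u\rho .
\end{equation}
\end{itemize}
\end{definition}

For the rest of this section $H$ is any Hilbert space and $\norm{\cdot}$ is the norm of the trace class $\TC=\KH^{\ast}$. The letter $p$ denotes a projection of finite rank, and $p^{\perp}=1-p$. For $x\in\TC$ we have $pxp\to x$ and $p^\perp xp^\perp\to0$ in norm as $p$ increases to $1$.

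The first inequality is essentially known from the work of Arazy~\cite{Ara81} and Lennard~\cite{Len}. We include the short proof.

\begin{lemma}\label{lem:kk}
If $(x_\alpha)$ is bounded in $\TC$ and $x=\lim x_\alpha$, then
\[
\norm{x}^2+\tfrac12\lim\norm{x_\alpha-x}^2\le\lim\norm{x_\alpha}^2 .
\]
In particular the trace norm is UKK$^{\ast}$.
\end{lemma}

\begin{proof}
Given $y\in\TC$, choose contractions $v,w$ with $\tr(vpy)=\norm{py}$ and $\tr(wp^\perp y)=\norm{p^\perp y}$. For real $s,t$ with $s^2+t^2=1$ the operator $c=svp+twp^\perp$ satisfies $cc^{\ast}\le1$. Hence $s\norm{py}+t\norm{p^\perp y}\le\norm{y}$, and so $\norm{py}^2+\norm{p^\perp y}^2\le\norm{y}^2$. Applying this also to $(py)^{\ast}$ we obtain
\[
\norm{y}^2\ge\norm{pyp}^2+\norm{pyp^\perp}^2+\norm{p^\perp y}^2
\ge\norm{pyp}^2+\tfrac12\norm{y-pyp}^2 .
\]
Since $px_\alpha p\to pxp$ in norm, it follows that $\lim\norm{x_\alpha}^2\ge\norm{pxp}^2+\frac12\lim\norm{x_\alpha-pxp}^2$. Now let $p$ increase to $1$.
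\end{proof}

\begin{prop}\label{prop:av}
In $\TC$ the estimate \eqref{eq:av} holds for every $N$ with $u=\frac12+\frac2{\sqrt N}$.
\end{prop}

\begin{proof}
We may assume that $\Lim g=0$. Put $\sigma=\inf_p\Lim\norm{p^\perp gp^\perp}$. Apply the pinching inequality $\norm{y}\ge\norm{pyp}+\norm{p^\perp yp^\perp}$ to $y=g(s)-g(t)$ and take the limit in $t$. This gives
\[
\rho\ge\norm{pg(s)p}+\sigma-\norm{p^\perp g(s)p^\perp}.
\]
Letting $p$ increase to $1$ we find $\norm{g(s)}+\sigma\le\rho$ for all $s$. As $\sigma\le\Lim\norm{g}$, we conclude that $\sigma\le\rho/2$.

Now fix $p$ and put $G=\sum_{i=1}^Ng(s^i)$. Let $i\ne l$ and $\xi,\xi'\in pH$. In the inner product $(g(s^l)^{\ast}\xi\mid g(s^i)^{\ast}\xi')$ no variable occurs on both sides. Each single limit therefore amounts to a weak limit on one side, and the iterated limit is the inner product of the two iterated weak limits, which are $0$. Since $pH$ is finite dimensional, $pg(s^i)g(s^l)^{\ast}p$ has norm limit $0$. Consequently $pGG^{\ast}p$ has norm limit $NB$, where $B=\Lim pgg^{\ast}p$. From $\norm{py}=\tr\bigl((pyy^{\ast}p)^{1/2}\bigr)$ we get
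\[
\Lim\norm{pG}=\sqrt N\,\tr(B^{1/2})=\sqrt N\,\Lim\norm{pg}\le\sqrt N\rho .
\]
The same argument for the adjoints gives $\Lim\norm{Gp}\le\sqrt N\rho$. Since $G=pG+p^\perp Gp+p^\perp Gp^\perp$,
\[
\Lim\norm{G}\le2\sqrt N\rho+N\Lim\norm{p^\perp gp^\perp}.
\]
Take the infimum over $p$ and divide by $N$.
\end{proof}

\section{Weak$^{\ast}$ Fixed Point Property}\label{sec:wfpp}

Let $E$ be a dual Banach space with dual norm $\abs{\cdot}$, let $K\subset E$ be non-empty, convex and weak$^{\ast}$ compact, and let $T:K\to K$ be non-expansive. By the contraction principle the equation
\[
R_nx=\tfrac1n x+\bigl(1-\tfrac1n\bigr)TR_nx
\]
defines the usual resolvents $R_n:K\to K$, $n\in\NN$. They are non-expansive, and for $x,y\in K$
\begin{equation}\label{eq:res}
\abs{TR_nx-R_nx}\le\frac{\diam K}{n},\qquad
\abs{R_nx-y}\le\abs{x-y}+n\abs{Ty-y}.
\end{equation}
The second estimate follows on rearranging
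$\abs{R_nx-y}\le\frac1n\abs{x-y}+(1-\frac1n)(\abs{R_nx-y}+\abs{Ty-y})$.

A family $\eta=(y_\alpha)$ in $K$, with an ultrafilter on its index set, will be called \emph{almost fixed} if $\lim\abs{Ty_\alpha-y_\alpha}=0$. For such a family the function $r_\eta(x)=\lim\abs{x-y_\alpha}$ is convex, and
\begin{equation}\label{eq:r}
\abs{x-\lim y_\alpha}\le r_\eta(x),\qquad r_\eta(R_nx)\le r_\eta(x)\qquad(x\in K).
\end{equation}
We call a subset of $K$ \emph{invariant} if every $R_n$ maps it into itself. The sublevel sets of $r_\eta$ are convex and invariant.

\begin{lemma}\label{lem:scale}
Suppose that $T$ has no fixed point and let $\epsilon>0$. Then there are $\rho>0$ and a non-empty convex invariant set $C\subset K$ with $\diam C\le2\rho$ such that
\begin{itemize}
\item[(i)] $C$ is contained in the convex invariant set
\[
Z=\{x\in K: r_\eta(x)\le\rho\text{ for every almost fixed family $\eta$ in }C\};
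\]
\item[(ii)] $\lim_n\abs{R_nz-z}\ge(1-\epsilon)\rho$ for every $z$ in the weak$^{\ast}$ closure of $C$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $f(z)=\lim_n\abs{R_nz-z}$ is $2$-Lipschitz on the complete metric space $K$. It is strictly positive, since $\abs{Tz-z}\le2f(z)$ by \eqref{eq:res}. Ekeland's variational principle~\cite{Eke} yields $z_0\in K$ with
\[
f(z)\ge f(z_0)-\tfrac\epsilon2\abs{z-z_0}\qquad(z\in K).
\]
Put $\rho=f(z_0)$, $\eta_0=(R_nz_0)_n$ and $a=\lim_nR_nz_0$. Then $\eta_0$ is almost fixed and $r_{\eta_0}(z_0)=\rho$. By \eqref{eq:r} we have $\abs{z_0-a}\le\rho$ and $\abs{R_nz_0-a}\le r_{\eta_0}(R_nz_0)\le\rho$ for all $n$. Hence $r_{\eta_0}(a)\le\rho$.

Let $C$ be the smallest convex invariant set containing $a$. It lies in $\{r_{\eta_0}\le\rho\}$, so $\abs{x-a}\le\rho$ for $x\in C$, again by \eqref{eq:r}. In particular $\diam C\le2\rho$, and $r_\eta(a)\le\rho$ for every almost fixed family $\eta$ in $C$. Thus $a\in Z$, and (i) follows from the minimality of $C$. If $z$ is in the weak$^{\ast}$ closure of $C$, then $\abs{z-z_0}\le\abs{z-a}+\abs{a-z_0}\le2\rho$. This gives (ii).
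\end{proof}

Step 1 of the next proof is a finite version of the tree and switching construction of~\cite{OAI}.

\begin{theorem}\label{thm:general}
Let $E$ be a dual Banach space whose norm has the averaging property. If $E$ admits an equivalent UKK$^{\ast}$ dual norm, then $E$, with its original norm, has the weak$^{\ast}$ fixed point property.
\end{theorem}

\begin{proof}
Let $\abs{\cdot}$ be the original norm, with constants $N$ and $u$ as in Definition~\ref{def:props}. Let $\norm{\cdot}$ be the UKK$^{\ast}$ norm, scaled so that $\norm{\cdot}\le\abs{\cdot}\le\lambda\norm{\cdot}$ for some $\lambda$. Put $\tau=(1-u)/(4\lambda)$, and let $\delta$ correspond to $\tau/2$ in the definition of UKK$^{\ast}$. Choose an integer $h\ge3$ with
\begin{equation}\label{eq:h}
4(1-\delta)^{h-2}<\tau .
\end{equation}
Assume that $T:K\to K$, as above, has no fixed point. Take $\rho$, $C$ and $Z$ from Lemma~\ref{lem:scale} with $\epsilon=(1-u)N^{-h}/8$, and fix $a\in C$.

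\smallskip
\emph{Step 1: the tree.}
Let $V$ be the set of words $v$ over $\{1,\dots,N\}$ of length $\ell(v)\le h$. The empty word is the root, the words of length $h$ are the leaves, and any word $v$ that is not a leaf has the children $v1,\dots,vN$. Order $V$ by length first, and lexicographically among words of equal length. We use one variable $n_v$ for each $v\in V$, listed in this order, followed by one last variable $n_{\ast}$. We write $\Lim_{>v}$ for the iterated limit over all variables after $n_v$, including $n_\ast$, and $\Lim_{\ge v}=\lim_{n_v}\Lim_{>v}$.

Put $b=R_{n_\ast}a$. For a set $S$ of leaves define $C$-valued functions $x_v^S$ of the variables by
\[
x_v^S=
\begin{cases}
R_{n_v}a&\text{if }v\in S,\\
b&\text{if $v$ is a leaf and }v\notin S,\\
R_{n_v}\bigl(\frac1N\sum_{i=1}^Nx_{vi}^S\bigr)&\text{if }\ell(v)<h.
\end{cases}
\]
Let $x^S$ denote the value at the root. For each $j$ it is determined by the values at the words of length $j$ and the variables of the shorter words. Since the resolvents are non-expansive, it depends on each of those values in an $N^{-j}$-Lipschitz way.

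The leaves beginning with $v$ form an interval. Let $S_v^-$ be the set of leaves preceding this interval, let $S_v^+$ be the union of $S_v^-$ and the interval, and put
\[
D_v=N^{\ell(v)}\bigl(x^{S_v^+}-x^{S_v^-}\bigr).
\]
Passing from $S_v^-$ to $S_v^+$ affects no word of length $\ell(v)$ other than $v$. Moreover the intervals of the children of $v$ are consecutive and partition the interval of $v$. Therefore
\begin{equation}\label{eq:D}
\abs{D_v}\le2\rho,\qquad\text{and}\qquad D_v=\frac1N\sum_{i=1}^ND_{vi}\quad\text{if }\ell(v)<h .
\end{equation}
Define $d_v=\Lim_{>v}D_v$ and $e_v=\lim_{n_v}d_v$. Then $d_v$ is a function of the $n_w$ with $w\le v$, and $e_v$ is a function of the $n_w$ with $w<v$.

\smallskip
\emph{Step 2: a lower bound.}
Let $1\le\ell(v)\le h-1$, and fix arbitrary values of the $n_w$, $w<v$. We claim that
\begin{equation}\label{eq:claim}
\lim_{n_v}\abs{d_v-e_v}\ge\frac{(1-u)\rho}{4}.
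\end{equation}
Write $W=N^{-\ell(v)}$, $x_w=x_w^{S_v^+}$ and $x=x^{S_v^+}$. Let $X_n$ be the value of $\Lim_{>v}x$ at $n_v=n$, and let $X=\lim_nX_n$.

For the set $S_v^-$ all leaves beginning with $v$ carry the value $b$. So \eqref{eq:res} gives
\[
\bigl\lvert x_v^{S_v^-}-b\bigr\rvert\le\Bigl(\sum_{w\in V}n_w\Bigr)\frac{\diam K}{n_\ast}.
\]
The values at the other words of length $\ell(v)$ do not involve $n_v$. As the limit in $n_\ast$ is taken first, it follows that $\Lim_{>v}x^{S_v^-}$ does not depend on $n_v$. Hence
\begin{equation}\label{eq:dX}
d_v-e_v=W^{-1}(X_n-X)\qquad\text{for }n_v=n .
\end{equation}
We shall find points $y_n$ which are asymptotically closer to $X_n$ than to $X$.

Let $\Gamma$ consist of the words $w\ge v$ of length $\ell(v)$ and of the children of the words $w<v$ of length $\ell(v)$. Every path from the root to a leaf meets $\Gamma$ exactly once, so $\sum_{w\in\Gamma}N^{-\ell(w)}=1$. The proper ancestors of the elements of $\Gamma$ are exactly the words preceding $v$. Applying the second estimate of \eqref{eq:res} at each of them we obtain
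\begin{equation}\label{eq:cut}
\abs{x-y}\le\sum_{w\in\Gamma}N^{-\ell(w)}\abs{x_w-y}+c\,\abs{Ty-y}\qquad(y\in K),
\end{equation}
where $c=\sum_{w<v}n_w$ is a constant.

For every word $w$ we have $\abs{Tx_w-x_w}\le\diam K/\min(n_w,n_\ast)$. Thus $x_w$ is an almost fixed family in $C$ with respect to $\Lim_{\ge v}$ if $w\ge v$. If $w>v$ the same is true with respect to $\Lim_{>v}$, for each value of $n_v$. By the definition of $Z$, every $y\in Z$ therefore satisfies
\begin{equation}\label{eq:late}
\Lim_{\ge v}\abs{x_w-y}\le\rho\quad(w\ge v),\qquad
\Lim_{>v}\abs{x_w-y}\le\rho\quad(w>v).
\end{equation}
From \eqref{eq:cut} and \eqref{eq:late} we get $\abs{X-y}\le\rho+c\abs{Ty-y}$ for all $y\in C$. Letting $y$ run through an almost fixed family in $C$, we see that $X\in Z$.

Next consider $\bar x=\frac1N\sum_ix_{vi}$, so that $x_v=R_{n_v}\bar x$. All leaves beginning with $v$ belong to $S_v^+$. Hence $x_{vi}=g(s^i)$, where $s^i$ is the sublist of the variables of the words beginning with $vi$, and the function $g$ is the same for all $i$. These sublists are disjoint and come after $n_v$. The family $g$ is almost fixed and lies in $C\subset Z$, so $\Lim_t\abs{g(s)-g(t)}\le\rho$ for all $s$. With $m=\Lim g$ the averaging property gives
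\begin{equation}\label{eq:mean}
\Lim_{>v}\abs{\bar x-m}\le u\rho .
\end{equation}
By \eqref{eq:r} we have $\abs{m-y}\le\rho$ for all $y\in Z$. This applies to all $y\in C$, and so $m\in Z$.

Now put
\[
z=\tfrac12(X+m),\qquad y_n=R_nz .
\]
These points belong to $Z$, so $\abs{y_n-m}\le\rho$. Also $z$ lies in the weak$^{\ast}$ closure of $C$. Lemma~\ref{lem:scale}(ii) yields
$(1-\epsilon)\rho\le\lim_n\abs{y_n-z}\le\frac12\lim_n\abs{y_n-X}+\frac12\rho$, that is,
\begin{equation}\label{eq:far}
\lim_n\abs{y_n-X}\ge(1-2\epsilon)\rho .
\end{equation}
On the other hand, for $n_v=n$ we have
\[
\abs{x_v-y_n}=\abs{R_n\bar x-R_nz}\le\tfrac12\abs{\bar x-m}+\tfrac12\abs{\bar x-X}.
\]
By \eqref{eq:mean}, and by \eqref{eq:late} for $y=X$ and the children of $v$, it follows that $\Lim_{>v}\abs{x_v-y_n}\le\frac12(1+u)\rho$. Put $y=y_n$ in \eqref{eq:cut}, take $\Lim_{>v}$, and use \eqref{eq:late} for the words in $\Gamma\setminus\{v\}$. We arrive at
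\[
\abs{X_n-y_n}\le W\,\frac{1+u}2\,\rho+(1-W)\rho+\frac{c\diam K}{n}.
\]
Together with \eqref{eq:far} and the choice of $\epsilon$ this shows that
\[
\lim_n\abs{X_n-X}\ge W\,\frac{1-u}2\,\rho-2\epsilon\rho\ge W\,\frac{1-u}4\,\rho .
\]
In view of \eqref{eq:dX}, the claim is proved.

\smallskip
\emph{Step 3: the contradiction.}
Let $\mu_j$ be the supremum of $\norm{d_v}$ over all words $v$ of length $j$ and all values of the variables. By \eqref{eq:D}, $\mu_j\le2\rho$. Let $1\le j\le h-1$ and $\ell(v)=j$. By \eqref{eq:claim} we have $\lim_{n_v}\norm{d_v-e_v}\ge\tau\rho$, and in particular $\mu_j\ge\tau\rho/2$. The vectors $d_v/\mu_j$ lie in the unit ball of $\norm{\cdot}$, and $\tau\rho/\mu_j\ge\tau/2$. So UKK$^{\ast}$ gives
\[
\norm{e_v}\le(1-\delta)\mu_j
\]
for all values of the variables. If $\ell(w)=j-1$, then $d_w=\frac1N\sum_i\Lim_{>w}e_{wi}$ by \eqref{eq:D}. Since $\norm{\cdot}$ is weak$^{\ast}$ lower semicontinuous, we obtain $\mu_{j-1}\le(1-\delta)\mu_j$. Hence
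\[
\tfrac12\tau\rho\le\mu_1\le(1-\delta)^{h-2}\mu_{h-1}\le2(1-\delta)^{h-2}\rho ,
\]
which contradicts \eqref{eq:h}.
\end{proof}

\begin{prop}\label{prop:stable}
Let $X$ be isometric to a Banach space quotient of $\KH$. If $d(X,Y)<2$, then $Y^{\ast}$ has the weak$^{\ast}$ fixed point property.
\end{prop}

\begin{proof}
We identify $X^{\ast}$, with its norm and its weak$^{\ast}$ topology, with a weak$^{\ast}$ closed subspace of $\TC$. Choose an isomorphism $J:Y\to X$ with $\norm{J^{-1}}=1$ and $\lambda=\norm{J}<2$. The weak$^{\ast}$ homeomorphism $J^{\ast}$ identifies $Y^{\ast}$ with $X^{\ast}$ under the dual norm $\abs{x}=\norm{J^{\ast}x}_{Y^\ast}$, and $\norm{x}\le\abs{x}\le\lambda\norm{x}$. By Proposition~\ref{prop:av} the norm $\abs{\cdot}$ satisfies \eqref{eq:av} with
\[
u=\lambda\Bigl(\frac12+\frac2{\sqrt N}\Bigr),
\]
which is less than $1$ for large $N$. The trace norm is UKK$^{\ast}$ by Lemma~\ref{lem:kk}. So Theorem~\ref{thm:general} applies.
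\end{proof}

For the converse we use a shift, as was done in~\cite{FLL,FL}; compare also~\cite{CMP} for spaces containing $c$. We let it act on the set of all state extensions of certain measures. No sequence of states then has to converge, and separability plays no role.

\begin{prop}\label{prop:converse}
If the $C^{\ast}$-algebra $A$ is not compact, then $A^{\ast}$ fails the weak$^{\ast}$ fixed point property.
\end{prop}

\begin{proof}
A $C^{\ast}$-algebra is compact if and only if no self-adjoint element has a non-zero accumulation point in its spectrum~\cite[4.7.20]{Dix}. So there are $a=a^{\ast}\in A$ and distinct non-zero points $\lambda_0,\lambda_1,\dots$ of $\operatorname{sp}(a)$ with $\lambda_n\to\lambda_0$ as $n\to\infty$. Let $B\cong C_0(\operatorname{sp}(a)\setminus\{0\})$ be the $C^{\ast}$-subalgebra generated by $a$. The probability measures on the compact set $\{\lambda_n:n\ge0\}$ form a weak$^{\ast}$ compact convex set $P\subset B^{\ast}$. Therefore
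\[
K=\{\omega\in A^{\ast}:\ \omega\ge0,\ \norm{\omega}\le1,\ \omega|_B\in P\}
\]
is weak$^{\ast}$ compact and convex. Extend each point mass $\delta_{\lambda_n}$ to a state $\varphi_n$ of $A$; then $\varphi_n\in K$. For $\omega\in K$ write $\omega|_B=\sum_{n\ge0}t_n(\omega)\delta_{\lambda_n}$ and put
\[
T\omega=\sum_{n\ge0}t_n(\omega)\varphi_{n+1}\in K .
\]
Then
\[
\norm{T\omega-T\omega'}\le\sum_n\abs{t_n(\omega)-t_n(\omega')}=\norm{(\omega-\omega')|_B}\le\norm{\omega-\omega'}.
\]
A fixed point would satisfy $t_0=0$ and $t_{n+1}=t_n$ for all $n$, which is incompatible with $\sum t_n=1$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be any $C^{\ast}$-algebra. Then these three conditions are equivalent:
\begin{itemize}
\item[(i)] $A$ is compact.
\item[(ii)] The weak$^{\ast}$ fixed point property holds in $A^{\ast}$.
\item[(iii)] The weak$^{\ast}$ fixed point property holds in $Y^{\ast}$ for every Banach space $Y$ with $d(A,Y)<2$.
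\end{itemize}
If $A$ is compact and infinite dimensional, then there is a Banach space $Y$ with $d(A,Y)=2$ whose dual fails the weak$^{\ast}$ fixed point property.
\end{theorem}

\begin{proof}
Compression to the diagonal blocks is a contractive projection of $\mathcal{K}(\bigoplus H_i)$ onto the $c_0$-sum of the $\mathcal{K}(H_i)$. This sum is therefore isometric to a quotient of $\mathcal{K}(\bigoplus H_i)$, and (i) implies (iii) by Proposition~\ref{prop:stable}. Trivially (iii) implies (ii), and (ii) implies (i) by Proposition~\ref{prop:converse}.

For the last assertion we transplant Lim's example~\cite{Lim}. The formula
\[
\norm{\varphi}'=\max\bigl(\norm{\varphi},\ 2\sup\{\abs{\varphi(x)}:x\in A,\ x\ge0,\ \norm{x}\le1\}\bigr)
\]
defines a weak$^{\ast}$ lower semicontinuous norm on $A^{\ast}$ with $\norm{\varphi}\le\norm{\varphi}'\le2\norm{\varphi}$. It is the dual norm of a renorming $Y$ of $A$ with $d(A,Y)\le2$.

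Since $A$ is infinite dimensional, there is an orthonormal sequence $(\xi_n)_{n\ge1}$ in $\bigoplus H_i$ each of whose terms lies in one of the $H_i$. Let $\varphi_n$ be the associated vector states. The map $x\mapsto(\varphi_n(x))_n$ sends $A$ into $c_0$. Its adjoint is injective and weak$^{\ast}$ continuous, so
\[
K=\Bigl\{\sum t_n\varphi_n:\ t_n\ge0,\ \sum t_n\le1\Bigr\}
\]
is weak$^{\ast}$ compact and convex, and the coefficients are unique. Let $v\in\ell^1$ be real, with positive and negative parts $v^{\pm}$. Then
\[
\Bigl\lVert\sum v_n\varphi_n\Bigr\rVert'=2\max\bigl(\norm{v^+}_1,\norm{v^-}_1\bigr).
\]
Indeed $0\le\varphi_n(x)\le1$ for positive contractions $x$, and the projection onto the span of any finitely many $\xi_n$ belongs to $A$.

Define $T:K\to K$ on the coefficients by $(t_1,t_2,\dots)\mapsto(1-\sum t_n,t_1,t_2,\dots)$. It changes a difference $v$ into $(-\sum v_n,v_1,v_2,\dots)$, whose positive and negative parts both have norm $\max(\norm{v^+}_1,\norm{v^-}_1)$. So $T$ is isometric for $\norm{\cdot}'$. At a fixed point all $t_n$ would be equal, hence zero, while $t_1=1-\sum t_n$. Thus $Y^{\ast}$ fails the weak$^{\ast}$ fixed point property, and (iii) forces $d(A,Y)=2$.
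\end{proof}

\begin{remark}
The infimum of $d(A,Y)$ over all $Y$ whose dual fails the weak$^{\ast}$ fixed point property thus takes only three values. It is $1$ if $A$ is not compact, it is $2$ if $A$ is compact and infinite dimensional, and it is $\infty$ if $A$ is finite dimensional. For separable $A$ compactness means that $\widehat A$ is discrete, see~\cite{FL}, and the equivalence of (i) and (ii) is the result of Fendler and Leinert.
\end{remark}

\begin{remark}\label{rem:normal}
The spaces in (iii) need not have weak$^{\ast}$ normal structure. On $\mathcal{T}(\ell^2)$ consider the dual norm $\max(\norm{x},\sqrt2\sup_{i,j}\abs{x_{ij}})$, which lies between $\norm{x}$ and $\sqrt2\norm{x}$. On the first row it is the well known renorming of $\ell^2$ due to James. The closed convex hull of the matrix units of that row is weakly compact and has diameter $\sqrt2$, and each of its points is diametral.
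\end{remark}

\section{Asymptotic Centre Property}\label{sec:ac}

Let $C$ be a non-empty subset of a Banach space and $(D_\gamma)$ a decreasing net of non-empty bounded subsets of $C$. Put
\[
r(x)=\inf_\gamma\,\sup\{\norm{x-y}:y\in D_\gamma\}.
\]
The \emph{asymptotic centre} of the net in $C$ is the set of points of $C$ at which $r|_C$ attains its infimum.

\begin{definition}[see {\cite[Section 5]{FLL}}]
A dual Banach space has the \emph{asymptotic centre property} if this set is non-empty, convex and norm compact whenever $C$ is weak$^{\ast}$ closed and convex.
\end{definition}

In~\cite{LM,FLL} the property is derived from a condition equivalent to Lim's condition. Among duals of $C^{\ast}$-algebras the latter holds only for $c_0$-sums of matrix algebras~\cite{GR}. In the closing remark of~\cite{FL} it is considered unlikely that $\TC$ has the asymptotic centre property when $H$ is infinite dimensional.

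We need the fact that $\TC$ is \emph{stable} in the sense of Krivine and Maurey, see Arazy~\cite{Ara83} and also~\cite{MN}. This means that
\begin{equation}\label{eq:KM}
\lim_\alpha\lim_\beta\norm{x_\alpha-y_\beta}=\lim_\beta\lim_\alpha\norm{x_\alpha-y_\beta}
\end{equation}
for any two bounded sequences and any two ultrafilters. The dimension of $H$ is irrelevant here, since countably many trace class operators are supported on a separable subspace. The identity extends to arbitrary bounded families. Indeed, let $s$ and $t$ be its two sides and let $\epsilon>0$. One can choose indices $\alpha_1,\beta_1,\alpha_2,\beta_2,\dots$ successively so that $\norm{x_{\alpha_n}-y_{\beta_m}}$ is within $\epsilon$ of $s$ for $n\le m$ and within $\epsilon$ of $t$ for $n>m$. The case of sequences then gives $\abs{s-t}\le2\epsilon$.

\begin{prop}\label{prop:ac}
For every Hilbert space $H$, the space $\TC$ and its weak$^{\ast}$ closed subspaces have the asymptotic centre property.
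\end{prop}

\begin{proof}
It suffices to treat $\TC$. Let $C$ be weak$^{\ast}$ closed and convex, and let $(D_\gamma)$ and $r$ be as above. We show that every bounded family $(x_\alpha)$ with weak$^{\ast}$ limit $x$ satisfies
\begin{equation}\label{eq:ac}
r(x)^2+\tfrac12\lim_\alpha\norm{x_\alpha-x}^2\le\lim_\alpha r(x_\alpha)^2 .
\end{equation}
The sets $\{y\in D_\gamma:\norm{x-y}>r(x)-\epsilon\}$, with $\gamma$ arbitrary and $\epsilon>0$, form a filter base. Let $y$ run along an ultrafilter containing them. Then $\lim_y\norm{x-y}=r(x)$, and $\lim_y\norm{x'-y}\le r(x')$ for every $x'$. By Lemma~\ref{lem:kk}, applied to $(x_\alpha-y)_\alpha$, and by \eqref{eq:KM}, the left side of \eqref{eq:ac} is at most
\[
\lim_y\lim_\alpha\norm{x_\alpha-y}^2=\lim_\alpha\lim_y\norm{x_\alpha-y}^2\le\lim_\alpha r(x_\alpha)^2 .
\]

The function $r$ is convex and its sublevel sets are bounded. By \eqref{eq:ac} the weak$^{\ast}$ limit along $\mathcal U$ of a minimising sequence in $C$ belongs to the asymptotic centre. The centre is therefore non-empty, bounded and convex. Every ultrafilter on it has a weak$^{\ast}$ limit $x\in C$. By \eqref{eq:ac} again, $x$ belongs to the centre and the ultrafilter converges to $x$ in norm. So the centre is norm compact.
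\end{proof}

\begin{theorem}\label{thm:ac}
For every $C^{\ast}$-algebra $A$, conditions {\rm(i)--(iii)} of Theorem~\ref{thm:main} are equivalent to each of the following:
\begin{itemize}
\item[(iv)] The asymptotic centre property holds in $A^{\ast}$.
\item[(v)] The weak$^{\ast}$ fixed point property for left reversible semigroups holds in $A^{\ast}$.
\end{itemize}
\end{theorem}

\begin{proof}
If $A$ is compact, then $A^{\ast}$ is a weak$^{\ast}$ closed subspace of some $\TC$, so (i) implies (iv) by Proposition~\ref{prop:ac}. A dual space with the asymptotic centre property has the weak$^{\ast}$ fixed point property for left reversible semigroups. This is due to Lau and Mah~\cite[Theorem 4.2]{LM}; see~\cite[Section 5]{FLL} for the version without separability. Hence (iv) implies (v). Finally (v), applied to the iterates of a single map, gives (ii).
\end{proof}

\begin{remark}
Conditions (iv) and (v) refer to the original norm of $A^{\ast}$. We do not know whether (v) persists for all $Y$ with $d(A,Y)<2$.
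\end{remark}

\end{document}
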